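\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\def\Ap{\operatorname{Ap}}
\def\ord{\operatorname{ord}}
\def\gr{\operatorname{gr}}
\def\mfr{{\mathfrak m}}
\def\Mfr{{\mathfrak M}}
\def\ebf{{\mathbf e}}
\def\bbf{{\mathbf b}}
\def\sbf{{\mathbf s}}
\def\Pset{{\mathbb P}}
\def\Zset{{\mathbb Z}}
\def\Nset{{\mathbb N}}

\begin{document}
\title{\textsc{Sharp bounds on the Buchsbaum invariant of monomial curves and of their tangent cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hartshorne--Rao module of an arithmetically Buchsbaum monomial curve in $\Pset^3$ has length at most one (Bresinsky--Schenzel--Vogel, 1984). We determine how large this length can be in $\Pset^k$. The maximum is $2$ for $k=4$. For every $k\ge5$ the length is unbounded, and its maximum over curves of degree at most $d$ has exact order $d^{1-1/r}$, where $r=\lfloor (k-1)/2\rfloor$. We also treat Buchsbaum tangent cones of affine monomial curves. In embedding dimension three their zeroth local cohomology has length at most one, as Sapko conjectured. We show that in embedding dimension four every length $\ell\ge2$ occurs, and that the maximal length in multiplicity at most $e$ has exact order $\sqrt e$. The upper bounds come from antichains in Ap\'ery sets, and all examples are explicit.
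\end{abstract}

\section{Introduction}

Let $K$ be a field, and let $A=\{0=a_0<a_1<\cdots<a_k=d\}$, $k\ge3$, be a set of integers with greatest common divisor $1$. It defines a monomial curve $C\subset\Pset^k_K$ of degree $d$, whose coordinate ring is a semigroup ring $K[S]$. The curve is (arithmetically) Buchsbaum if the maximal homogeneous ideal $\mfr$ annihilates the Hartshorne--Rao module $H^1_\mfr(K[S])$. In this case the length of that module is the {\it Buchsbaum invariant} $I(C)$. It is the difference between the colength and the multiplicity of any parameter ideal.

Buchsbaum curves in $\Pset^3$ can have arbitrarily large invariant. Monomial curves are much more rigid: Bresinsky, Schenzel and Vogel \cite{BSV} proved that $I(C)\le1$ for $k=3$. See \cite{Ka} for simplicial semigroup rings of codimension two. For arbitrary $k$, criteria for the Buchsbaum property were given by Bresinsky \cite{Br}, Trung \cite{T}, and recently by Hoa and Tien \cite{HT}, who also obtain $I(C)\le d-k$, see \cite[Theorem 3.5]{HT}. These results leave open whether $I(C)$ is bounded in terms of $k$ alone and, if it is not, how fast it can grow with $d$.

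We answer both questions for all $k$. In $\Pset^4$ one has $I(C)\le2$, and this is attained (Theorem \ref{Upper} and Example \ref{Small}). For every $k\ge5$ the invariant is unbounded. More precisely, its maximum over Buchsbaum monomial curves of degree at most $d$ in $\Pset^k$ has order of magnitude
$$d^{\,1-1/r},\qquad r=\left\lfloor\frac{k-1}{2}\right\rfloor,$$
see Theorem \ref{Main}. The curves giving the lower bound have their whole Hartshorne--Rao module in one degree.

There is a parallel problem for the tangent cone $\gr(\Gamma)$ of the affine monomial curve given by a numerical semigroup $\Gamma$. Here the Buchsbaum invariant is the length of the zeroth local cohomology module. Sapko \cite{Sa} conjectured that, when $\Gamma$ has three generators, $\gr(\Gamma)$ is Buchsbaum exactly when this length is at most one. This was proved by Shen \cite{Sh} and by D'Anna, Micale and Sammartano \cite{DMS}. For more generators, the Buchsbaum property and the length were studied through Ap\'ery sets in \cite{DMS,CJZ}. We show that the length admits no bound in terms of the embedding dimension: with four generators it takes every value $\ell\ge2$ (Theorem \ref{Cone}). The multiplicity of our example is less than $3\ell^2$, which is optimal up to a constant factor (Proposition \ref{ConeUpper}). For tangent cones with five or more generators we prove only an upper bound.

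The paper is organized as follows. Section \ref{Prelim} contains the description of local cohomology that we need and an estimate for antichains. The upper bounds for projective curves are proved in Section \ref{Bounds}, and the matching examples are constructed in Section \ref{Large}. Section \ref{Cones} deals with tangent cones. No result depends on the field $K$.

\section{Local cohomology, Ap\'ery sets and antichains}\label{Prelim}

We write $\Nset=\{0,1,2,\ldots\}$, and $nX$ for the set of sums of $n$ elements of $X$. Put $\ebf_i=(a_i,1)$ for $0\le i\le k$, and
$$S=\langle \ebf_0,\ldots,\ebf_k\rangle=\{(x,n)\mid n\in\Nset,\ x\in nA\},\qquad S'=(S-\Nset\ebf_0)\cap(S-\Nset\ebf_k).$$
The second coordinate is the degree. We call the elements of $S'\setminus S$ {\it holes}.

\begin{Lemma}\label{H1} {\rm (\cite[Lemma 2.6]{Br}, \cite[Corollary 3.4]{TH}; see also \cite[Lemma 3.1]{HT})} There is an isomorphism of graded modules $H^1_\mfr(K[S])\cong K[S']/K[S]$.
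\end{Lemma}

Thus $C$ is Buchsbaum if and only if $\bbf+\ebf_i\in S$ for every hole $\bbf$ and every $i$, and then $I(C)$ is the number of holes. In particular, $C$ is Buchsbaum whenever all holes have the same degree.

As in \cite{Br,HT}, we locate the holes by means of Ap\'ery elements. We use the Ap\'ery set
$$\Ap(S)=\{\sbf\in S\mid \sbf-\ebf_0\notin S,\ \sbf-\ebf_k\notin S\}.$$
A {\it factorization} of $\sbf\in\Ap(S)$ is a vector $u\in\Nset^{k-1}$ with $\sbf=\sum_{i=1}^{k-1}u_i\ebf_i$. Every element of $\Ap(S)$ has one.

We order $\Nset^r$ coordinatewise. The next lemma is a combinatorial form of the familiar bound on the number of generators of an ideal of given colength, cf.\ \cite{BI}. Put $c_r=r+2^{r-1}$.

\begin{Lemma}\label{Anti} Let $U\subset\Nset^r$ be an antichain, and let $V\ge1$. Assume that at most $V$ points of $\Nset^r$ lie strictly below some element of $U$. Then $|U|\le c_rV^{1-1/r}$.
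\end{Lemma}

\begin{proof} Let $T=V^{1/r}$. A line parallel to a coordinate axis contains at most one element of $U$. The line through $u\in U$ in direction $i$ contains $u_i$ points of $\Nset^r$ strictly below $u$. Hence, for each $i$, at most $V/T$ elements of $U$ have $u_i\ge T$. The remaining elements have all coordinates less than $T$ and are determined by their first $r-1$ coordinates. So there are at most $\lceil T\rceil^{r-1}\le(2T)^{r-1}$ of them.
\end{proof}

\section{Bounding the Buchsbaum invariant}\label{Bounds}

Each hole of a Buchsbaum curve gives two Ap\'ery elements with no generator in common.

\begin{Lemma}\label{Disjoint} Assume that $C$ is Buchsbaum.
\begin{enumerate}[\((i)\)]
\item If $\bbf$ is a hole and $0\ne\sbf\in S$, then $\bbf-\sbf\notin S'$.
\item If $\bbf$ is a hole, then $\bbf+\ebf_0$ and $\bbf+\ebf_k$ are non-zero elements of $\Ap(S)$. There is no $i$ such that both $\bbf+\ebf_0-\ebf_i$ and $\bbf+\ebf_k-\ebf_i$ lie in $S$. In particular, a factorization of $\bbf+\ebf_0$ and a factorization of $\bbf+\ebf_k$ always have disjoint supports.
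\item $|\Ap(S)|\le2d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(i)$ The Buchsbaum property says that $S'+(S\setminus\{0\})\subseteq S$.

$(ii)$ Both elements lie in $S$. They are distinct and have the same degree, so neither is zero. If $\bbf+\ebf_0-\ebf_k\in S$, then $\bbf-\ebf_k\in S'$, because also $(\bbf-\ebf_k)+2\ebf_k\in S$. This contradicts $(i)$. Since $\bbf\notin S$, we get $\bbf+\ebf_0\in\Ap(S)$. The same argument applies to $\bbf+\ebf_k$. An index $i$ as in the statement would give $\bbf-\ebf_i\in S'$, again contradicting $(i)$.

$(iii)$ The subgroup $\Zset\ebf_0+\Zset\ebf_k$ has index $d$ in $\Zset^2$. Let $\sbf\ne\sbf'$ be elements of $\Ap(S)$ in the same coset. After exchanging them if necessary, $\sbf-\alpha\ebf_0=\sbf'-\beta\ebf_k$ with $\alpha,\beta\ge1$. This common value $\bbf$ lies in $S'$, so $\bbf+\ebf_0$ and $\bbf+\ebf_k$ lie in $S$. As $\sbf-\ebf_0\notin S$ and $\sbf'-\ebf_k\notin S$, we must have $\alpha=\beta=1$. So any two Ap\'ery elements in a coset differ by $\pm(\ebf_0-\ebf_k)$, and a coset contains at most two of them.
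\end{proof}

\begin{Theorem}\label{Upper} Let $C\subset\Pset^k$ be a Buchsbaum monomial curve of degree $d$, and let $r=\lfloor(k-1)/2\rfloor$.
\begin{enumerate}[\((i)\)]
\item If $k=3$, then $I(C)\le1$ {\rm (\cite{BSV})}. If $k=4$, then $I(C)\le2$.
\item For all $k\ge3$,
$$I(C)\le 2c_r\binom{k-1}{r}(2d)^{1-1/r}.$$
\end{enumerate}
\end{Theorem}

\begin{proof}
$(i)$ For each hole $\bbf$ choose factorizations $u$ of $\bbf+\ebf_k$ and $v$ of $\bbf+\ebf_0$, and set $z=u-v$. Then
\begin{equation}\label{Ez}
\sum_{i=1}^{k-1}z_i\ebf_i=\ebf_k-\ebf_0 .
\end{equation}
By Lemma \ref{Disjoint}$(ii)$, $u$ is the positive part of $z$, so $z$ determines $\bbf$. For $k=3$ the equation (\ref{Ez}) has at most one solution.

Let $k=4$, and let $\sigma_1\ebf_1+\sigma_3\ebf_3=\sigma_2\ebf_2$, with all $\sigma_i>0$, be the primitive relation among $\ebf_1,\ebf_2,\ebf_3$. Integer solutions of (\ref{Ez}) differ by multiples of $(\sigma_1,-\sigma_2,\sigma_3)$. If $z_2\ge\sigma_2$, then this relation shows that $\bbf+\ebf_4-\ebf_i\in S$ for $i=1,2,3$. Since $v\ne0$, this contradicts Lemma \ref{Disjoint}$(ii)$. In the same way $z_2>-\sigma_2$. At most two solutions satisfy $|z_2|<\sigma_2$.

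$(ii)$ For $\sbf\in\Ap(S)$ let $u(\sbf)$ be its lexicographically smallest factorization. If $0\le u'\le u(\sbf)$, then $\sbf'=\sum u'_i\ebf_i$ lies in $\Ap(S)$ and $u'=u(\sbf')$. So the vectors $u(\sbf)$ form a downward closed subset of $\Nset^{k-1}$. It has at most $2d$ elements by Lemma \ref{Disjoint}$(iii)$.

Fix $j\in\{0,k\}$. By Lemma \ref{Disjoint}$(i)$, the vectors $u(\bbf+\ebf_j)$ belonging to different holes $\bbf$ are incomparable. By Lemma \ref{Anti}, at most $c_r(2d)^{1-1/r}$ of them are supported in a given set of $r$ indices. Finally, for each hole the vectors $u(\bbf+\ebf_0)$ and $u(\bbf+\ebf_k)$ have disjoint supports, so one of the two supports has at most $r$ elements. Summing over $j$ and over the sets of $r$ indices gives the bound.
\end{proof}

\begin{Example}\label{Small} {\rm Let $A=\{0,1,3,4\}$ or $A=\{0,1,3,5,6\}$. Since $1,d-1\in A$, we have $S'=\{(x,n)\mid 0\le x\le nd\}$. In both cases $2A=\{0,1,\ldots,2d\}$, and hence $nA=\{0,1,\ldots,nd\}$ for $n\ge2$. The first curve has the single hole $(2,1)$, and the second has the holes $(2,1)$ and $(4,1)$. So both bounds in Theorem \ref{Upper}$(i)$ are attained.}
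\end{Example}

\section{Curves with large Buchsbaum invariant}\label{Large}

Fix integers $r\ge2$, $q\ge2$ and $\varepsilon\in\{1,2\}$. Put
$$R=q^{r-2},\qquad \Psi=\{0,1,q,\ldots,q^{r-2}\},\qquad t=25rq,$$
$$m=4t+1,\qquad G=6tR+1,\qquad \gamma=5\varepsilon tR+mG.$$
Note that $|\Psi|=r$ and $t\ge100$. Let $B$ consist of $\pm\gamma$ and the numbers $\pm(G+\varepsilon\psi)$ with $\psi\in\Psi$, together with $0$ if $\varepsilon=1$. The largest element of $B$ is $\gamma$. If $\varepsilon=2$, all elements of $B$ are odd. In this section $C$ is the curve defined by
$$A=\{(b+\gamma)/\varepsilon\mid b\in B\}.$$
The set $A$ contains two consecutive integers, so its greatest common divisor is $1$. We have
\begin{equation}\label{Ekd}
k=2r+3-\varepsilon,\qquad d=2\gamma/\varepsilon\le50t^2R=31250\,r^2q^r .
\end{equation}

We first lift sums of the numbers $\pm(G+\varepsilon\psi)$ to the plane. For $P=(x,y)\in\Zset^2$ put
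$$\pi(P)=\varepsilon x+Gy,\qquad \xi(P)=\frac{2x}{R}-y,\qquad \eta(P)=y,$$
and let $\nu(P)$ be the least number of vectors $\pm(\psi,1)$, $\psi\in\Psi$, with sum $P$.

\begin{Lemma}\label{Norm} For all $P\in\Zset^2$,
$$\max\{|\xi(P)|,\ |\eta(P)|\}\le\nu(P)\le\max\{|\xi(P)|+2t/25,\ |\eta(P)|\}.$$
\end{Lemma}

\begin{proof} The lower bound holds because $|\xi|\le1$ and $|\eta|=1$ on each vector $\pm(\psi,1)$.

For the upper bound we may assume that $y\ge0$. Put $E=(r-2)(q-1)$. Let $n$ be the least integer with $n\equiv y \bmod 2$, $n\ge y$ and $n\ge|\xi(P)|+2E$. Since $2E+2\le2rq=2t/25$, it suffices to prove that $\nu(P)\le n$.

Let $n_\pm=(n\pm y)/2$. Then $n_+\ge E$, and $x=R(\xi(P)+y)/2$ satisfies $-n_-R\le x\le(n_+-E)R$. Write $x=hR+x'$ with $0\le x'<R$, so that $-n_-\le h\le n_+-E$. The expansion in base $q$ writes $x'$ as a sum of at most $E$ elements of $\Psi$. As $0,R\in\Psi$, it follows that $x\in n_+\Psi-n_-\Psi$. Hence $\nu(P)\le n_++n_-=n$.
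\end{proof}

A {\it representation} of an integer $N$ is a pair $(P,j)\in\Zset^2\times\Zset$ with $N=\pi(P)+j\gamma$. Let $\|N\|$ be the minimum of $\nu(P)+|j|$ over all representations. This is the least number of elements of $B$ with sum $N$. A sum can be lengthened by $0$ if $\varepsilon=1$, and by $\gamma+(-\gamma)$ if $\varepsilon=2$. Therefore
$$nB=\{N\mid \|N\|\le n,\ N\equiv n\bmod\varepsilon\}.$$
We use the map $(x,n)\mapsto(\varepsilon x-n\gamma,n)$ to identify $\Zset^2$ with the set of pairs $(N,n)$ such that $N\equiv n\bmod \varepsilon$. Then $S$ is given by $\|N\|\le n$, while $\ebf_0=(-\gamma,1)$ and $\ebf_k=(\gamma,1)$.

\begin{Lemma}\label{Crit} A pair $(N,n)$ with $N\equiv n\bmod\varepsilon$ is a hole if and only if $\|N\|>n$ and $N$ has representations $(P,j)$ and $(P',j')$ with
$$\nu(P)+j\le n,\qquad \nu(P')-j'\le n.$$
\end{Lemma}

\begin{proof} We have $(N,n)+h\ebf_k\in S$ if and only if $\nu(P)+|j+h|\le n+h$ for some representation $(P,j)$ of $N$. This inequality implies $\nu(P)+j\le n$, and it is equivalent to it when $h\ge-j$. The argument for $\ebf_0$ is symmetric.
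\end{proof}

Next we compare the representations of a given integer. Put
$$Y=2m+\varepsilon=8t+2+\varepsilon,\qquad v=(5tR,\,m),\qquad w=2v-(G,-\varepsilon)=(4tR-1,\,Y).$$
Then $\pi(v)=\gamma$ and $\pi(w)=2\gamma$. Since $G$ is odd, $\pi$ is surjective with kernel $\Zset(G,-\varepsilon)$. Hence, if $(P,j)$ is one representation of $N$, then the representations of $N$ are exactly the pairs
\begin{equation}\label{Erep}
(P-\lambda,\ j+c),\qquad \lambda=\alpha v+\beta w,\quad c=\alpha+2\beta,\quad \alpha,\beta\in\Zset.
\end{equation}
We have
$$\xi(v)=6t-1,\qquad \eta(v)=m,\qquad -6\le\xi(w)=-2-\varepsilon-2/R<-3,\qquad \eta(w)=Y.$$
Writing $\lambda=\frac c2w+\alpha(v-\frac12w)$, we obtain
\begin{equation}\label{Elam}
|\eta(\lambda)|\ge\frac{|c|Y}{2}-|\alpha|,\qquad |\xi(\lambda)|\ge6t|\alpha|-3|c|.
\end{equation}

\begin{Lemma}\label{Cover} Every integer has a representation $(P,j)$ with $\nu(P)\le Y/2$.
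\end{Lemma}

\begin{proof} Start with any representation and write $P=\alpha v+\beta w$ with real $\alpha,\beta$. Subtracting an integer multiple of $v$, we may assume that $|\alpha|\le1/2$. Subtracting next an integer multiple of $w$, we may also assume that $|\eta(P)|\le Y/2$. Then $|\beta|Y\le Y/2+m/2<Y$, so $|\xi(P)|\le3t+6$. Since $3t+6+2t/25<Y/2$, Lemma \ref{Norm} gives the claim.
\end{proof}

\begin{Proposition}\label{OneDeg} All holes have degree $m$. In particular, $C$ is Buchsbaum.
\end{Proposition}

\begin{proof} Let $(N,n)$ be a hole. Choose a representation $(P,j)$ of $N$ that minimizes $\nu(P)+j$, and a representation $(P',j')$ that minimizes $\nu(P')-j'$. These minima exist, because $|\pi(P)|\le\gamma\nu(P)$ gives $\nu(P)\pm j\ge\pm N/\gamma$. Write $\nu=\nu(P)$ and $\nu'=\nu(P')$. By Lemma \ref{Crit},
\begin{equation}\label{En}
\max\{\nu+j,\ \nu'-j'\}\le n<\|N\|\le\min\{\nu+|j|,\ \nu'+|j'|\}.
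\end{equation}
Hence $j<0<j'$, and $c:=j'-j\ge2$. For any representation $(P'',j'')$ of $N$ we have $\nu(P'')+j''\ge\nu+j$ and $\nu(P'')-j''\ge\nu'-j'$. Adding these gives
\begin{equation}\label{Emid}
2\nu(P'')\ge\nu+\nu'-c.
\end{equation}
By Lemma \ref{Cover} it follows that $\nu+\nu'\le Y+c$.

\smallskip
\noindent{\bf Step 1.} {\it We have $P'=P-w$, $j=-1$ and $j'=1$.}

Write $\lambda=P-P'$ as in (\ref{Erep}). By Lemma \ref{Norm}, both $|\xi(\lambda)|$ and $|\eta(\lambda)|$ are at most $\nu+\nu'\le Y+c$. The second inequality in (\ref{Elam}) gives $6t|\alpha|\le8t+4+4c$. Since $t\ge100$ and $c\ge2$, this implies $|\alpha|<c$. The first inequality in (\ref{Elam}) now gives $(c-2)Y/2<2c$. As $Y>800$, we get $c=2$. Then $\alpha$ is even and $|\alpha|<2$, so $\alpha=0$ and $\lambda=w$.

\smallskip
\noindent{\bf Step 2.} {\it With $y=\eta(P)$, we have $\nu=y$ and $\nu'=Y-y$.}

By Lemma \ref{Norm}, $\nu\ge y$ and $\nu'\ge Y-y$. So (\ref{Emid}) shows that every representation of $N$ satisfies
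\begin{equation}\label{E4t}
\nu(P'')\ge Y/2-1>4t.
\end{equation}
The choice of the two representations gives $|\nu-\nu'|\le2$. Together with $\nu+\nu'\le Y+2$, this yields $\nu,\nu'\le Y/2+2$. Consequently
$$|y-Y/2|\le2,\qquad |\xi(P)|\le4t+4.$$
Suppose that $|\xi(P)|>5t/2$. Take $P''=P-v$ if $\xi(P)>0$, and $P''=P+v-w$ if $\xi(P)<0$. In both cases $|\eta(P'')|\le3$ and $|\xi(P'')|\le7t/2+5$. Then Lemma \ref{Norm} gives $\nu(P'')\le7t/2+5+2t/25<4t$, contradicting (\ref{E4t}).

Therefore $|\xi(P)|$ and $|\xi(P')|$ are at most $5t/2+6$. Since $5t/2+6+2t/25<Y/2-2$, Lemma \ref{Norm} gives $\nu=|\eta(P)|=y$ and $\nu'=|\eta(P')|=Y-y$.

\smallskip
\noindent{\bf Step 3.} {\it We have $n=m$.}

By Steps 1 and 2, (\ref{En}) implies
$$m=\lceil Y/2\rceil-1\le n\le\min\{y,\ Y-y\}\le m+\varepsilon-1.$$
This settles the case $\varepsilon=1$. Suppose that $\varepsilon=2$ and $n=m+1$. Then $y=m+1$. Since $G$ and $\gamma$ are odd, $N=\pi(P)-\gamma\equiv y-1=m\bmod2$. This contradicts $N\equiv n\bmod 2$.
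\end{proof}

\begin{Proposition}\label{Many} $I(C)\ge tR=25rq^{r-1}$.
\end{Proposition}

\begin{proof} Let $y=m+\varepsilon-1$, so that $y\le Y-y=m+1$. There are at least $tR$ integers $x$ such that $P=(x,y)$ satisfies $|\xi(P)|\le t$. They give distinct integers $N=\pi(P)-\gamma$, and $N\equiv m\bmod\varepsilon$. We show that each $(N,m)$ is a hole.

The pairs $(P,-1)$ and $(P-w,1)$ represent $N$. By Lemma \ref{Norm}, $\nu(P)-1=y-1\le m$ and $\nu(P-w)-1=m$. In view of Lemma \ref{Crit}, it remains to show that $\|N\|>m$.

Suppose that $\nu(P-\lambda)+|c-1|\le m$, with $\lambda$ and $c$ as in (\ref{Erep}). Then $|\eta(\lambda)|\le y+m\le Y$ and $|\xi(\lambda)|\le t+m=5t+1$. By (\ref{Elam}) we get $|c|\le2+|\alpha|$, and then $(6t-3)|\alpha|\le5t+7$. Hence $\alpha=0$ and $c=2\beta$. But then
$$\nu(P-\lambda)+|c-1|\ge|y-\beta Y|+1\ge y+1>m,$$
a contradiction.
\end{proof}

Let $I_k(d)$ denote the maximum of $I(C)$ over all Buchsbaum monomial curves $C\subset\Pset^k$ of degree at most $d$.

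\begin{Theorem}\label{Main} We have $I_3(d)=1$ for $d\ge4$, and $I_4(d)=2$ for $d\ge6$. For each $k\ge5$ there are positive constants $\kappa_1,\kappa_2$, depending only on $k$, such that
$$\kappa_1\,d^{\,1-1/r}\le I_k(d)\le \kappa_2\,d^{\,1-1/r},\qquad r=\left\lfloor\frac{k-1}2\right\rfloor,$$
for all sufficiently large $d$. In particular, the invariant of Buchsbaum monomial curves in $\Pset^k$ is bounded if and only if $k\le4$.
\end{Theorem}

\begin{proof} The upper bounds and the cases $k=3,4$ follow from Theorem \ref{Upper} and Example \ref{Small}. Let $k\ge5$. Take $\varepsilon=2r+3-k$, and let $q$ be the largest integer with $31250\,r^2q^r\le d$. For large $d$ we have $q\ge2$. By (\ref{Ekd}), the curve constructed above lies in $\Pset^k$ and has degree at most $d$. By Propositions \ref{OneDeg} and \ref{Many}, it is Buchsbaum with invariant at least $25rq^{r-1}$.
\end{proof}

The construction can be restated for sumsets. The degree $n$ part of $S'$ is
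$$E_n(A)=\{x\in\Zset\mid x\in\langle A\rangle,\ nd-x\in\langle d-A\rangle\}.$$
This set contains $nA$, and the two agree for large $n$; see \cite{GW} for a sharp threshold.

\begin{Corollary} For every $k\ge5$ and every $\ell$, there is a set $A$ of $k+1$ integers as above such that $nA\ne E_n(A)$ for exactly one $n\ge0$, and for this $n$ we have $|E_n(A)\setminus nA|\ge\ell$.
\end{Corollary}

\section{Buchsbaum tangent cones}\label{Cones}

Let $\Gamma$ be a numerical semigroup with minimal generators $e=g_0<g_1<\cdots<g_{p-1}$. A factorization of $s\in\Gamma$ is a vector $u\in\Nset^p$ with $s=\sum u_ig_i$. Its length is $|u|=\sum u_i$, and $\ord(s)$ is the largest such length.

The tangent cone $\gr(\Gamma)$ is the associated graded ring of $K[[\Gamma]]$. It has a basis of elements $[s]$, $s\in\Gamma$, of degree $\ord(s)$. The product $[s][s']$ equals $[s+s']$ if $\ord(s+s')=\ord(s)+\ord(s')$, and is zero otherwise. This ring has dimension one, and $[e]$ is a parameter. Let $\Mfr$ be its maximal homogeneous ideal. Call $s\in\Gamma$ a {\it torsion element} if $\ord(s+he)>\ord(s)+h$ for some $h\ge1$. The classes of the torsion elements form a basis of the ideal $H^0_\Mfr(\gr(\Gamma))$, and $\gr(\Gamma)$ is Buchsbaum if and only if $\Mfr$ annihilates this ideal, see \cite{DMS}. We write $\ell(\Gamma)$ for its length.

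\begin{Proposition}\label{ConeUpper} If $p\ge3$ and $\gr(\Gamma)$ is Buchsbaum, then
$$\ell(\Gamma)\le(p-1)\,c_{p-2}\,e^{1-1/(p-2)}.$$
In particular, $\ell(\Gamma)\le12\sqrt e$ for $p=4$.
\end{Proposition}

\begin{proof} Let $u(s)$ be the lexicographically smallest among the longest factorizations of $s$. These vectors form a downward closed subset of $\Nset^p$. If $u(s')<u(s)$, then $[s]$ is a non-zero element of $\Mfr[s']$, so $s'$ is not torsion. Hence the vectors $u(s)$ of the torsion elements form an antichain.

Let $s$ be torsion, and put $u=u(s)$ and $v=u(s+e)$. The class $[s]$ is not divisible by $[e]$, since otherwise $s-e$ would be torsion and $[e][s-e]\ne0$. In particular $u_0=0$. From $[e][s]=0$ we get $|v|\ge|u|+2$, and so $v_0=0$. If $u_i$ and $v_i$ were both positive, then $\ord(s-g_i)=|u|-1$ and $\ord(s-g_i+e)\ge|u|+1$. Thus $s-g_i$ would be torsion with $u(s-g_i)<u$, which is impossible. As $v\neq0$, the vector $u$ is supported in one of the $p-1$ subsets of $\{1,\ldots,p-1\}$ with $p-2$ elements.

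Finally, consider the elements $s'$ such that $u(s')<u(s)$ for some torsion element $s$. They are not torsion, and their classes are not divisible by $[e]$. Two of them cannot differ by $he$ with $h>0$, because then $[s'+he]=[e]^h[s']$. So there are at most $e$ of them, and Lemma \ref{Anti} applies with $r=p-2$ and $V=e$.
\end{proof}

\begin{Theorem}\label{Cone} For $L\ge1$ let $\Gamma=\langle e,g_1,g_2,g_3\rangle$, where
$$e=(L+1)(3L+1),\qquad g_1=3Le+1,\qquad g_2=(4L+1)e-L,\qquad g_3=(3L+1)(3e-1).$$
Then $\Gamma$ has embedding dimension four, and its torsion elements are $Lg_3+jg_1$ for $0\le j\le L$, of orders $L+2j$. The ring $\gr(\Gamma)$ is Buchsbaum, and $\ell(\Gamma)=L+1>\sqrt{e/3}$.
\end{Theorem}

\begin{proof} We have $e<g_1<g_2<g_3$, and $g_1,g_2,g_3$ are congruent to $1$, $-L$, $-3L-1$ modulo $e$. Thus $g_1\notin\langle e\rangle$, and $g_2<2g_1$ shows that $g_2\notin\langle e,g_1\rangle$. Moreover $g_3<4g_1$ and $g_3<3g_2$. So $g_3\in\langle e,g_1,g_2\rangle$ would make $-3L-1$ congruent to an integer between $-2L$ and $3$. This is impossible, as $e-3L-1>3$. Hence the four generators are minimal.

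Call $u\in\Zset\times\Nset^3$ a {\it weak factorization} of $s$ if $s=u_0e+u_1g_1+u_2g_2+u_3g_3$. For $s\in\Gamma$ and $i\ge0$, the number $\ord(s+ie)-i$ is the largest length of a weak factorization of $s$ with $u_0\ge-i$. Therefore $s$ is torsion if and only if no longest weak factorization of $s$ has $u_0\ge0$.

\smallskip
\noindent{\bf Step 1.} {\it Parametrization of weak factorizations.}

Each integer $s$ can be written uniquely as $s=We-\varphi g_1$ with $1\le\varphi\le e$. Note that $g_2=e^2-Lg_1$ and $g_3=3g_2-g_1$. With $h=u_2+3u_3$, this gives
$$u_0e+u_1g_1+u_2g_2+u_3g_3=(u_0+eh)e-(Lh+u_3-u_1)g_1.$$
So the weak factorizations of $s$ correspond to the integer triples $(\kappa,h,u_3)$ with
$$0\le u_3\le h/3,\qquad Lh+u_3\ge\varphi+\kappa e,$$
by means of
$$u_0=W+\kappa g_1-eh,\qquad u_1=Lh+u_3-\varphi-\kappa e,\qquad u_2=h-3u_3.$$
The length is $W-\varphi-\theta$, where
$$\theta=(e-L-1)h+u_3-\kappa(g_1-e).$$
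Put $\Phi(h)=Lh+\lfloor h/3\rfloor$, so that $\Phi(h+3(L+1))=\Phi(h)+e$. Let $h_0$ be the least integer with $\Phi(h_0)\ge\varphi$. Then $1\le h_0\le3(L+1)$. For $\kappa<0$ every $h\ge0$ occurs in a triple. For $\kappa\ge0$ the values that occur are those with $h\ge h_0+3\kappa(L+1)$.

For $\kappa<0$ we have $u_0\le W-g_1$, with equality at $(-1,0,0)$. For $\kappa\ge0$ we have $u_0\le W-eh_0-\kappa(3e-1)$, and $u_0=W-eh_0$ when $\kappa=0$ and $h=h_0$. Hence
\begin{equation}\label{Emem}
s\in\Gamma\quad\Longleftrightarrow\quad W\ge\min\{g_1,\ eh_0\}.
\end{equation}

\smallskip
\noindent{\bf Step 2.} {\it The longest weak factorizations.}

For $\kappa<0$ the least value of $\theta$ is $g_1-e=(3L-1)e+1$, attained only at $(-1,0,0)$.

For $\kappa\ge0$ the least value $\theta_0$ is attained with $\kappa=0$ and $h=h_0$. Indeed, for such a triple $0\le u_3\le L+1$. On the other hand, increasing $h$ by one increases $\theta-u_3$ by $e-L-1>L+1$. Increasing $\kappa$ by one and $h$ by $3(L+1)$ increases it by $(L+1)(9L+1)-1>L+1$. Thus
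$$(e-L-1)h_0\le\theta_0\le eh_0.$$

Let $s\in\Gamma$. If $h_0<3L$, then $\theta_0<g_1-e$. So a longest weak factorization has $u_0=W-eh_0$, which is non-negative by (\ref{Emem}), and $s$ is not torsion.

If $h_0\ge3L$, then $\theta_0\ge3Le-3L(L+1)>g_1-e$, because $e=3L^2+4L+1$. So $(-1,0,0)$ gives the only longest weak factorization, and $s$ is torsion exactly when $W<g_1$. By (\ref{Emem}), this happens exactly when $h_0=3L$ and $W=3Le$.

\smallskip
\noindent{\bf Step 3.} {\it The torsion elements.}

Since $\Phi(3L-1)=3L^2-1$ and $\Phi(3L)=3L^2+L$, the condition $h_0=3L$ means that $\varphi=3L^2+L-j$ with $0\le j\le L$. The corresponding torsion element is $Lg_3+jg_1$. By Step 1, its weak factorizations with $u_0\ge0$ are those with $\kappa=0$, $h=3L$ and $L-j\le u_3\le L$. Their lengths are $2L+j-u_3$, so its order is $L+2j$.

Thus $H^0_\Mfr(\gr(\Gamma))$ has length $L+1$ and lives in the degrees $L,L+2,\ldots,3L$. No two of these are consecutive. Since $\Mfr$ is generated in degree one, it annihilates this ideal.
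\end{proof}

Together, Proposition \ref{ConeUpper} and Theorem \ref{Cone} show that the largest invariant of a Buchsbaum tangent cone with four generators and multiplicity at most $e$ has exact order $\sqrt e$.

\begin{Example} {\rm For $L=1$ we get $\Gamma=\langle8,25,39,92\rangle$. The torsion elements are $92$ and $117=3\cdot39$, with $92+8=4\cdot25$ and $117+8=5\cdot25$. For $L=2$ we get $\Gamma=\langle21,127,187,434\rangle$, whose torsion elements $868$, $995$, $1122$ have orders $2$, $4$, $6$.}
\end{Example}

\end{document}
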